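\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\dep}{dep}
\newcommand{\todd}{\tau_{\mathrm{odd}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Odd cycles in triangle-free cubic plane graphs]{Odd cycle transversals and maximum cuts in triangle-free cubic plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest possible size of a maximum cut in a $3$-connected triangle-free cubic plane graph on $n$ vertices: for every even $n\ge 76$ it is $\lceil 47n/38\rceil$. This closes the gap left by Thomassen in 2006 and narrowed by Cui and Wang in 2009. Equivalently, such a graph can be made bipartite by deleting at most $5n/19$ edges. We characterise the graphs for which this many edges are needed when $n>76$, and show that the sharp constant for $2$-connected graphs is $3/11$. We also prove that the constant $5/19$ remains valid when vertices are deleted and carry arbitrary non-negative weights, and we characterise the graphs in which a quarter of the weight always suffices.
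\end{abstract}

\maketitle

\section{Introduction}

Let $\todd(G)$ be the least number of edges whose deletion makes a graph $G$ bipartite. A maximum cut of $G$ then has $|E(G)|-\todd(G)$ edges. For cubic plane graphs on $n$ vertices, the order of magnitude of $\todd$ depends on the sizes of the faces. Faria, Klein and Stehl\'ik~\cite{FKS12} proved that $\todd\le\sqrt{12n/5}$ for fullerene graphs, and Nicodemos and Stehl\'ik~\cite{NS18} extended this bound to $3$-connected graphs whose faces have size at most $6$. They also observed that $\todd$ can be linear in $n$ as soon as heptagons are allowed.

The worst case without any upper bound on the face size has a longer history. Hopkins and Staton~\cite{HS82} showed that every triangle-free cubic graph satisfies $\todd\le 3n/10$. Bondy and Locke~\cite{BL86} showed that the only connected graphs attaining this bound are the Petersen graph and the dodecahedron. Zhu~\cite{Zhu09} lowered it to $2n/7$ for $2$-connected graphs, with finitely many exceptions. For $3$-connected triangle-free cubic \emph{plane} graphs, Thomassen~\cite{Tho06} used Tutte cycles to find a cut of size at least $29n/24-7/6$. He also gave examples showing that the constant $29/24$ cannot be raised above $47/38$. Cui and Wang~\cite{CW09} improved the lower bound to $39n/32-9/16$. To our knowledge this has remained the best bound; see~\cite[Section~2.3]{BF26} for a recent account. In terms of $\todd$, the optimal constant was thus known to lie between $5/19$ and $9/32$.

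Our main result solves this problem. Write $D^-$ for the dodecahedron with one vertex deleted.

\begin{theorem}\label{thm:main}
Let $G$ be a $3$-connected triangle-free cubic plane graph on $n$ vertices. Then
\[
 \todd(G)\le\max\{n/4+1,\;5n/19\}.
\]
For every even $n\ge76$, some such graph has $\todd=\lfloor 5n/19\rfloor$. If $n>76$, then $\todd(G)=5n/19$ if and only if $G$ arises from a $3$-connected cubic plane graph by replacing every vertex with a copy of $D^-$.
\end{theorem}

For cyclically $4$-edge-connected graphs, the bound $n/4+1$ already follows from a theorem of Payan and Sakarovitch~\cite{PS75} on induced forests. The difficulty therefore lies in the small edge cuts. Our method also handles cuts of size $2$, and the resulting constant is still below $9/32$.

\begin{theorem}\label{thm:two}
Let $G$ be a $2$-connected triangle-free cubic plane graph on $n$ vertices. Then
\[
 \todd(G)\le\max\{n/4+1,\;3n/11\}.
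\]
The bound is attained whenever $n\ge44$ is a multiple of $22$.
\end{theorem}

Call a set of vertices meeting every odd cycle a \emph{vertex transversal}. In a cubic graph, $\todd$ is also the minimum size of a vertex transversal. The next theorem is therefore a weighted strengthening of the bound in Theorem~\ref{thm:main}. It needs a different proof.

\begin{theorem}\label{thm:weighted}
Let $G=(V,E)$ be a $3$-connected cubic plane graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $G$ is triangle-free, then for every $w\colon V\to\mathbb R_{\ge0}$ it has a vertex transversal of weight at most
\[
 \max\{1/4+1/n,\;5/19\}\,w(V).
\]
\item[(b)] The graph $G$ has a vertex transversal of weight at most $w(V)/4$ for every $w\colon V\to\mathbb R_{\ge0}$ if and only if every set of at least two vertices that is left by exactly three edges contains all the vertices of some even face.
\end{enumerate}
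\end{theorem}

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and states the two results on $T$-joins that we use. In Section~\ref{sec:patches} we show that a patch with few outgoing edges and no short face must be large. In Section~\ref{sec:faces} we express $\todd$ in terms of the odd faces of disjoint subgraphs, and deduce Theorems~\ref{thm:main} and~\ref{thm:two}. Section~\ref{sec:loadings} constructs fractional covers of the odd cycles, from which Theorem~\ref{thm:weighted} is derived in Section~\ref{sec:weighted}. Section~\ref{sec:cut} records the consequences for max-cut and the Chinese postman problem, and Section~\ref{sec:remarks} discusses the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, except that a planar dual may have parallel edges. We regard plane graphs as drawn on the sphere when convenient, and subgraphs inherit the drawing. The number of odd faces of a $2$-connected plane graph $K$ is denoted by $\odd(K)$; it is always even. A connected bridgeless graph of maximum degree at most $3$ that contains a cycle is $2$-connected. If such a plane graph has $\ell$ vertices of degree $2$, then by Euler's formula its number of faces is
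\begin{equation}\label{eq:euler}
 \tfrac12\bigl(|V(K)|-\ell\bigr)+2 .
\end{equation}

Suppose that $S$ is a vertex transversal of a graph of maximum degree at most $3$. Colour the remaining vertices properly with two colours, and put the vertices of $S$ back one at a time. Each of them can be coloured so that it creates at most one monochromatic edge. Hence $\todd\le|S|$. Conversely, choosing one end of each deleted edge gives a vertex transversal.

The set of edges with exactly one end in $X$ is $\delta(X)$, and $\overline X$ is the complement of $X$. Let $G$ be a $3$-connected cubic plane graph. A \emph{piece} of $G$ is a set $X$ of vertices with $|\delta(X)|=3$ and $|X|\ge2$. It is \emph{proper} if $\overline X$ is also a piece. A face is \emph{inside} $X$ if all its vertices belong to $X$. We use the following standard facts.
\begin{itemize}
\item For a piece $X$, the graph $G[X]$ is $2$-connected and has three vertices of degree $2$, which lie on one face. Its other $(|X|-1)/2$ faces are the faces of $G$ inside $X$.
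\item Contracting a proper piece to a vertex yields a $3$-connected cubic plane graph. So does the reverse operation, which replaces a vertex by $H-u$ for a $3$-connected cubic plane graph $H$.
\item Two faces of $G$ that meet do so in exactly one edge.
\end{itemize}

Let $H$ be a connected graph and let $T\subseteq V(H)$ have even size. A \emph{$T$-join} is a set of edges in which exactly the vertices of $T$ have odd degree. A \emph{$T$-cut} is a cut $\delta(X)$ with $|X\cap T|$ odd. Write $q_T(X)$ for the number of components of $H-X$ that contain an odd number of vertices of $T$. The following minimax formula refines a theorem of Seymour~\cite{Sey81}.

\begin{theorem}[Frank, Seb\H o and Tardos~\cite{FST84}]\label{thm:FST}
The minimum size of a $T$-join equals the maximum of $\frac12\sum_i q_T(V_i)$ over all partitions $\{V_1,\dots,V_k\}$ of $V(H)$.
\end{theorem}

\begin{theorem}[Edmonds and Johnson~\cite{EJ73}]\label{thm:EJ}
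Let $c,x\colon E(H)\to\mathbb R_{\ge0}$, and suppose that $x$ sums to at least $1$ on every $T$-cut. Then some $T$-join $J$ satisfies $c(J)\le\sum_e c(e)x(e)$.
\end{theorem}

We apply these theorems to the dual $G^*$ of a $2$-connected plane graph $G$, with $T$ the set of odd faces. Deleting the edges dual to a $T$-join makes $G$ bipartite, and $\todd(G)$ is the minimum size of a $T$-join~\cite{Had75}. The edges dual to a $T$-cut contain an odd cycle.

\section{Patches}\label{sec:patches}

A \emph{patch} is a $2$-connected plane graph of maximum degree at most $3$ in which all vertices of degree $2$ lie on the outer face and all inner faces have size at least $5$.

\begin{lemma}\label{lem:patch}
Let $K$ be a patch with $\ell\in\{2,3\}$ vertices of degree $2$. Then $K$ has at least $12-\ell$ inner faces. If $\ell=3$ and $K$ has nine inner faces, then $K\cong D^-$.
\end{lemma}

\begin{proof}
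Define the \emph{deficiency} of a subgraph $X$ to be $\sum_{v\in V(X)}(3-d_X(v))$. A tree on $t$ vertices has deficiency $t+2$. Hence a non-empty subgraph of deficiency at most $2$ contains a cycle. Call $X$ \emph{small} if it contains a cycle, has deficiency at most $3$, and each of its inner faces is a face of $K$. The graph $K$ is small. Let $X$ be a minimal small subgraph.

Clearly $X$ is connected. It has no bridge, since deleting a bridge would leave a small component of deficiency at most $2$. So $X$ is a patch, and it is not a cycle. It has a vertex of degree $2$. Deleting such a vertex leaves a subgraph that still contains a cycle and whose deficiency is larger by one. By minimality, $X$ therefore has deficiency exactly $3$. In particular, if $\ell=2$, then $X$ has fewer inner faces than $K$. It thus suffices, for the first assertion, to show that the number $F$ of inner faces of $X$ is at least $9$.

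Let $C$ be the outer cycle of $X$. A chord of $C$ would divide $X$ into two parts, one of which contains at most one vertex of degree $2$. That part, together with the chord, would be small. So $C$ has no chord. Also, no two inner faces share two edges. Otherwise a closed curve through these two faces and two edges would enclose a small subgraph of deficiency $2$.

By~\eqref{eq:euler}, $X$ has $2F+1$ vertices and $3F$ edges. Let $C$ have length $b+3$, so that $b$ of its vertices have degree $3$. Summing the face sizes gives
\begin{equation}\label{eq:sizes}
 6F\ge5F+b+3 .
\end{equation}
At most $b$ inner faces meet $C$. Let $I$ be the set of the other inner faces. Then $|I|\ge F-b\ge3$. The faces in $I$ induce a simple planar subgraph of the dual, so at most $3|I|-6$ edges lie on two of them. Neither the $b+3$ edges of $C$ nor the $b$ distinct edges leaving $C$ lie on a face of $I$. Therefore
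\begin{equation}\label{eq:edges}
 3F\ge(b+3)+b+5|I|-(3|I|-6)\ge 2F+9,
\end{equation}
and $F\ge9$.

Now suppose that $K$ has nine inner faces. Then $X=K$ and equality holds throughout~\eqref{eq:edges}. So $I$ induces a triangulation in the dual. All faces of $K$ outside $I$ lie in a single region of this triangulation, because they induce a connected subgraph of the dual. The triangle bounding that region cuts off a proper subgraph of $K$ of deficiency $3$, and this subgraph contains every face of $I$ not on the triangle. By minimality it has no cycle, so it is a single vertex.

Hence $I$ consists of three faces around a vertex, and $b=6$. Equality holds in~\eqref{eq:sizes}, so all inner faces are pentagons. The faces of $I$ cover ten vertices and $C$ covers the other nine. Six edges join these two parts, in the cyclic order forced by planarity. The sizes of the faces between consecutive edges determine where the three vertices of degree $2$ lie on $C$. The resulting graph is $D^-$.
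\end{proof}

\section{Packing odd faces in cubic plane graphs}\label{sec:faces}

In a cubic plane graph, Theorem~\ref{thm:FST} takes the following form. A related passage from packings of odd cycles to odd faces was used by Fiorini, Hardy, Reed and Vetta~\cite{FHRV07} in their proof of the theorem of Kr\'al' and Voss~\cite{KV04}.

\begin{lemma}\label{lem:minimax}
Let $G$ be a $2$-connected cubic plane graph. Then $\todd(G)$ is the maximum of $\frac12\sum_i\odd(K_i)$ over all families of vertex-disjoint $2$-connected subgraphs $K_i$ of $G$.
\end{lemma}

\begin{proof}
Each edge of $K_i$ lies on two faces of $K_i$. Hence at least $\odd(K_i)/2$ edges of $K_i$ must be deleted, and $\todd(G)$ is at least the stated maximum.

For the converse, apply Theorem~\ref{thm:FST} to $G^*$. We get a partition $\{V_1,\dots,V_k\}$ of the faces of $G$ with $\sum_iq_T(V_i)=2\todd(G)$. Let $H$ be formed by the edges whose two faces belong to different classes. It is the union of the boundaries of the classes, and each boundary is a union of cycles. So every component of $H$ is $2$-connected.

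Consider a class $V_i$ and a component $A$ of $G^*-V_i$ containing an odd number of odd faces. The boundary of $A$ has an odd number of edges. As $G$ is cubic, it is a union of vertex-disjoint cycles. Let $C$ be an odd cycle among them. The faces along one side of $C$ all belong to $A$, and those along the other side all belong to $V_i$. Thus $C\subseteq H$, and no edge of $H$ leaves $C$ on the second side. That side is therefore an odd face of the component of $H$ containing $C$. This face determines both $i$ and $A$. So the components of $H$ have at least $\sum_iq_T(V_i)$ odd faces in total.
\end{proof}

Only a few subgraphs contribute more than a quarter of their order to the sum in Lemma~\ref{lem:minimax}.

\begin{lemma}\label{lem:dense}
Let $G$ be a $2$-connected triangle-free cubic plane graph. Let $K\ne G$ be a $2$-connected subgraph with $m$ vertices, $\ell$ of which have degree $2$. If $\odd(K)/2>m/4$, then one of the following holds.
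\begin{enumerate}
\item[(i)] $\ell=3$, $\odd(K)/2=(m+1)/4$ and $m\ge19$. Moreover, $m=19$ only if $K\cong D^-$.
\item[(ii)] $\ell=2$, $\odd(K)/2=(m+2)/4$ and $m\ge22$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is connected and has no bridge, $\ell\ge2$. If $K$ has $e$ even faces, then~\eqref{eq:euler} gives
\[
 \odd(K)/2=(m+4-\ell-2e)/4 .
\]
Hence $\ell\in\{2,3\}$ and $e=0$.

Each vertex of degree $2$ in $K$ has a third edge in $G$, which enters a face of $K$. No face is entered exactly once, because $G$ has no bridge. So all these edges enter the same face, which we take to be the outer face. The inner faces are odd and are not triangles, so $K$ is a patch.

The number $F$ of inner faces is odd, since $F+1=\odd(K)$. By Lemma~\ref{lem:patch}, $F\ge9$ if $\ell=3$, and $F\ge11$ if $\ell=2$. Finally, $m=2F-2+\ell$ by~\eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
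Take subgraphs $K_i$ attaining the maximum in Lemma~\ref{lem:minimax}. If one of them is spanning, then it is the only one, and $\todd(G)\le n/4+1$ by~\eqref{eq:euler}. Otherwise $3$-connectivity excludes case~(ii) of Lemma~\ref{lem:dense}. Then
\[
 \odd(K_i)/2\le\tfrac5{19}|V(K_i)|
\]
for every $i$, with equality only if $K_i\cong D^-$. Summing over $i$ proves the bound.

Suppose that $n>76$ and $\todd(G)=5n/19$. Then $\todd(G)>n/4+1$, so the $K_i$ are copies of $D^-$ covering $V(G)$. Their vertex sets are pieces, and contracting them gives a $3$-connected cubic plane graph. Conversely, $\odd(D^-)=10$, so every graph covered by disjoint copies of $D^-$ has $\todd\ge5n/19$.

It remains to construct graphs with $\todd=\lfloor5n/19\rfloor$. Let $uu'$ be an edge of the dodecahedron. In each of the two faces containing $uu'$, subdivide the two edges adjacent to $uu'$ and join the two new vertices. The resulting cubic graph is $3$-connected and triangle-free. It has ten pentagons, two quadrilaterals and two heptagons, and $u$ lies on both quadrilaterals and on one heptagon. Deleting $u$ leaves a graph $D'$ with $23$ vertices and $\odd(D')=12$.

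Given an even $n\ge76$, write $n=19k+4j+r$, where $0\le4j+r\le18$ and $0\le r\le3$. Then $j\le4\le k$, and $k+r$ is even. Take a $3$-connected cubic plane graph on $k+r$ vertices, and choose $r$ of its vertices that do not form a triangle. Replace $j$ of the other vertices by $D'$ and the remaining $k-j$ by $D^-$. The result is $3$-connected and triangle-free, and it has $n$ vertices. By Lemma~\ref{lem:minimax} it satisfies $\todd\ge5k+j=\lfloor5n/19\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take subgraphs $K_i$ as before. If one of them is $G$, then $\todd(G)\le n/4+1$. Otherwise Lemma~\ref{lem:dense} gives $\odd(K_i)/2\le\frac3{11}|V(K_i)|$ for every $i$, and the bound follows.

For sharpness, subdivide one edge of the dodecahedron twice. This gives a graph with $22$ vertices and $12$ odd faces. Take $k\ge2$ copies of it, and join their vertices of degree $2$ so that these lie on a cycle of length $2k$. We obtain a $2$-connected triangle-free cubic plane graph with $22k$ vertices and $\todd\ge6k$.
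\end{proof}

\section{Fractional covers of odd cycles}\label{sec:loadings}

For Theorem~\ref{thm:weighted}, we let every vertex distribute one unit of length among its three edges, aiming to make each odd cycle have length at least $4$. The model is an orthogonal drawing without bends~\cite{RNN03}. If each vertex of degree $3$ in such a drawing gives its unit to the stem of its~T, then a cycle collects a unit wherever it turns at such a vertex. One unit per vertex is not always enough, so we allow some vertices more.

A \emph{marked graph} consists of a $3$-connected cubic plane graph $G=(V,E)$, a function $s\colon V\to\{0,1,2,3\}$, and a set $\cE$ of pairwise vertex-disjoint even faces. We call $v$ \emph{special} if $s(v)>0$. Each vertex $v$ with $s(v)=3$ comes with a distinguished incident edge. We require that no face in $\cE$ contains a special vertex, or an edge of $\delta(X)$ for a proper piece $X$. The \emph{strength} of $X\subseteq V$ is
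\[
 s(X)=\sum_{v\in X}s(v)+2\,|\{f\in\cE: f\text{ is inside }X\}| .
\]
The marked graph is \emph{admissible} if $s(V)\ge4$ and $s(X)\ge1$ for every proper piece $X$.

A \emph{loading} assigns a number $z(v,e)\ge0$ to each vertex $v$ and each edge $e$ at $v$, subject to the following rules.
\begin{itemize}
\item If $s(v)\le1$, the three numbers at $v$ sum to $1+s(v)$.
\item If $s(v)=2$, they are $1,1,1$.
\item If $s(v)=3$, they are $0,2,2$, with the $0$ on the distinguished edge.
\end{itemize}
A vertex $v$ of a cycle $C$ \emph{contributes} to $C$ the sum of $z(v,e)$ over the two edges $e$ of $C$ at $v$. The total of these contributions is $z(C)$. A cycle is \emph{relevant} if it is odd or contains a special vertex.

\begin{proposition}\label{prop:loading}
Every admissible marked graph has a loading $z$ such that $z(C)\ge4$ for all relevant cycles $C$.
\end{proposition}

We first treat graphs with no proper piece, beginning with a counting condition. Let $\cU$ be a family of closed discs on the sphere, with pairwise disjoint interiors, each bounded by a relevant cycle. Let $j(v)$ be the number of these boundary cycles through $v$. Define the \emph{supply} $\sigma(v)$ to be $(1+s(v))\min\{2,j(v)\}$ if $s(v)\le1$. If $s(v)\ge2$, let $\sigma(v)$ be the total contribution of $v$ to the boundary cycles, which is the same in every loading.

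\begin{lemma}\label{lem:supply}
In an admissible marked graph with no proper piece, $\sum_v\sigma(v)\ge4|\cU|$ for every such family $\cU$.
\end{lemma}

\begin{proof}
Call $\sigma(v)-\min\{2,j(v)\}$ the \emph{surplus} of $v$. It is never negative. For a special vertex it is at least $\min\{2,j(v)\}$, and it equals $2s(v)$ when $j(v)=3$.

Let $H$ be the union of the boundary cycles. Both sides of the inequality are additive over the components of $H$, so we may assume that $H$ is connected, and hence $2$-connected. The discs are faces of $H$. Call the other faces of $H$ \emph{holes}, and let $h$ be their number. Every vertex of degree $3$ in $H$ has $j\ge2$. Among the vertices of degree $2$ in $H$, let $i$ have $j=2$ and let $b$ have $j=1$; the latter are the ones lying on a hole. By~\eqref{eq:euler},
\[
 \sum_v\min\{2,j(v)\}=4|\cU|-\Delta,\qquad\text{where }\Delta=8-4h-2i-b .
\]
We must show that the total surplus is at least $\Delta$.

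Assume that $\Delta>0$. Since $b=0$ when $h=0$, we have $h\le1$ and $i+b\le3$. If some vertices of $G$ lie outside $H$, then at most three edges join them to $H$. As there is no proper piece, $H=G-v$ for a vertex $v$. Otherwise $H=G$, or $H=G-e$ for an edge $e$. The possible values of $\Delta$ are as follows.
\[
\begin{array}{c|ccc}
 & H=G & H=G-e & H=G-v\\ \hline
h=0 & 8 & 4 & 2\\
h=1 & 4 & 2-i & 1-i
\end{array}
\]

Suppose first that $\cE=\emptyset$. Since $s(V)\ge4$, there are at least two special vertices. If $\Delta=8$, then all vertices have $j=3$, and the surplus is $2s(V)\ge8$. If $\Delta=4$, then all vertices have $j\ge2$, and two special vertices suffice. If $H=G-e$ and $h=1$, then all vertices have $j\ge1$, and again two suffice. If $H=G-v$, then a special vertex other than $v$ has $j\ge2-h$, which is enough.

Now let $f\in\cE$. Call a face of $G$ \emph{missing} if it is not one of the discs. The faces in $\cE$ are missing, as their boundaries are not relevant. In particular, $\Delta\ne8$.

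We claim that the missing faces have a common vertex.
\begin{itemize}
\item This is clear if $H=G$, if $h=0$, or if the hole is the face created by deleting $e$ or $v$.
\item If $H=G-e$ and the hole is a face of $G$, then $\Delta>0$ puts an end of $e$ on the hole. This end is the common vertex.
\item If $H=G-v$ and the hole is a face of $G$, then $\Delta>0$ puts all three neighbours of $v$ on the hole. The hole then meets each face at $v$ in two neighbours of $v$, which must be adjacent. So $G=K_4$, which is impossible because $K_4$ has no even face.
\end{itemize}

It follows that $\cE=\{f\}$. The special vertices therefore have total strength at least $2$, and none of them lies on $f$. If $\Delta=4$, then every vertex outside $f$ has $j=3$, so the surplus is at least $4$. If $H=G-e$ and $h=1$, then $f$ either contains $e$ or is the hole. In both cases every vertex outside $f$ has $j\ge2$, so the surplus is at least $2$. If $H=G-v$, then $v$ lies on $f$, and every special vertex has $j\ge2-h$. In each case the surplus is at least $\Delta$.
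\end{proof}

The next lemma is the heart of the argument. Its proof shows that nested cycles create no obstruction beyond those in Lemma~\ref{lem:supply}.

\begin{lemma}\label{lem:core}
Proposition~\ref{prop:loading} holds for graphs with no proper piece.
\end{lemma}

\begin{proof}
We may assume that a relevant cycle exists. Choose a loading $z$ maximising $\lambda=\min_Cz(C)$, where $C$ ranges over the relevant cycles. Suppose that $\lambda<4$.

By the minimax theorem, there is a probability distribution $y$ on the relevant cycles such that $\sum_Cy_Cz'(C)\le\lambda$ for every loading $z'$. Call such a distribution \emph{optimal}, and put $y(e)=\sum_{C\ni e}y_C$. Every optimal $y$ has the following two properties.
\begin{enumerate}
\item[(C1)] If $y_C>0$, then $z(C)=\lambda$.
\item[(C2)] If $s(v)\le1$ and $z(v,e)>0$, then $e$ maximises $y(e)$ among the edges at $v$.
\end{enumerate}

\smallskip\noindent\emph{Uncrossing.}
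Each cycle $C$ splits the faces into two sets $A_C$ and $\overline{A_C}$. Choose an optimal $y$ minimising $\sum_ey(e)$ and, subject to that, minimising $\sum_Cy_C|A_C||\overline{A_C}|$.

For a set $A$ of faces, let $\partial A$ be its boundary. Let $\varphi(A)$ be the vector over $\mathrm{GF}(2)$ that records the parity of $|\partial A|$ and, for each edge at a special vertex, whether that edge lies in $\partial A$. The map $\varphi$ is additive under symmetric difference and invariant under complementation. A cycle $C$ is relevant exactly when $\varphi(A_C)\ne0$.

Suppose that two cycles in the support of $y$ cross, meaning that their sets $A$ and $A'$ divide the faces into four non-empty parts. By additivity, if $\varphi$ vanishes on one part, then it vanishes on neither of the two neighbouring parts. So, after complementing $A'$ if necessary, both $\varphi(A\cap A')$ and $\varphi(A\cup A')$ are non-zero. Each of $\partial(A\cap A')$ and $\partial(A\cup A')$ then contains a relevant cycle. Move a small weight from the two crossing cycles to these two cycles. No $y(e)$ increases, so $y$ stays optimal. By the first minimality condition, both new boundaries are single cycles. The second quantity then strictly decreases, a contradiction.

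Thus no two cycles in the support cross. We may therefore represent them as the edges of a tree $\mathcal T$, and place the faces at nodes of $\mathcal T$, so that the edge $C$ separates $A_C$ from $\overline{A_C}$. Give the edge $C$ length $y_C$, and let $d$ denote distance in $\mathcal T$. If an edge $e$ of $G$ lies on the faces $f$ and $g$, then $y(e)=d(f,g)$.

\smallskip\noindent\emph{Every cycle has a thin side.}
Fix $C$ in the support. Its \emph{sides} are the two closed discs that it bounds. Let $\dep(f)$ be the distance in $\mathcal T$ from the face $f$ to the midpoint of the edge $C$. A vertex $v$ of $C$ \emph{leaks into} a side $D$ if $s(v)\le1$, the third edge $e$ at $v$ lies in $D$, and $z(v,e)>0$. A vertex that does not leak contributes at least $1$ to $C$, and at least $2$ if it is special. Since $z(C)<4$, at most three vertices of $C$ do not leak.

Suppose that $v$ leaks into $D$. Let $f,f'$ be the faces at $v$ in $D$, and let $g$ be the third face at $v$. By (C2),
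\[
 \dep(f)+\dep(f')-y_C\ge d(f,f')\ge d(f',g)=\dep(f')+\dep(g).
\]
The same holds with $f$ and $f'$ exchanged. Hence
\begin{equation}\label{eq:deep}
 \min\{\dep(f),\dep(f')\}>\dep(g)\ge y_C/2 .
\end{equation}

Colour each edge of $G$ with one of the two sides of $C$. An edge not on $C$ gets the side containing it. An edge of $C$ gets the side of its deeper face, with ties broken arbitrarily. By~\eqref{eq:deep}, the three edges at a leaking vertex have the same colour. The same is true at every vertex outside $C$. So at most three vertices see both colours.

Let $X$ be the set of vertices at which the first colour is in the majority. Every edge of $\delta(X)$ has the minority colour at one of its ends, so $|\delta(X)|\le3$. If both colour classes contained cycles, these would lie in $X$ and $\overline X$ respectively, and $X$ would be a proper piece. Hence at least one colour class is a forest. We call the corresponding side \emph{thin}.

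Direct each edge of $\mathcal T$ away from a thin side, and let $m$ be a node with no outgoing edge. For each edge of $\mathcal T$ at $m$, take the side facing away from $m$. This gives thin discs $D_1,\dots,D_k$ with disjoint interiors. The faces contained in none of them are exactly those placed at $m$.

\smallskip\noindent\emph{Leaks into a thin side.}
Suppose that a vertex $q$ leaks into $D=D_i$, and let $C$ be the boundary of $D$. The colour class of $D$ is a forest in which $q$ has degree $3$. It has at most three vertices of degree $1$ or $2$, since such vertices see both colours. It is therefore a star with centre $q$ and three leaves.

Consequently, $D$ consists of two faces $f,f'$ separated by a chord $qp$, and $p$ is one of the leaves. The three leaves lie on $C$ and do not leak. So $\lambda\ge3$ and $z(p,qp)=0$. By~\eqref{eq:deep}, neither $f$ nor $f'$ is placed at an end of the tree edge $C$. Hence the boundaries of both $f$ and $f'$ are in the support of $y$. Now (C1) gives
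\[
 \lambda=z(\partial f)+z(\partial f')-z(C)=2z(q,qp).
\]
Thus $z(q,qp)=\lambda/2\ge3/2$, and $s(q)=1$.

The two edges of $C$ at $p$ do not have colour $D$. So the face at $p$ outside $D$ has depth at least $\dep(f)>y_C/2$. It is not placed at $m$, and therefore lies in another of the discs $D_1,\dots,D_k$.

\smallskip\noindent\emph{Counting.}
Form $\cU$ from $D_1,\dots,D_k$ by splitting every disc into which some vertex leaks into its two faces. All the boundary cycles of $\cU$ lie in the support of $y$, so the contributions to them total $\lambda|\cU|$.

We compare the total contribution $a(v)$ of a vertex $v$ with its supply. They are equal if $s(v)\ge2$ or $j(v)\in\{0,3\}$. So let $s(v)\le1$ and $j(v)\in\{1,2\}$. There are three cases.
\begin{itemize}
\item Two faces at $v$ lie in the same unsplit disc $D_i$. Then $v$ does not leak, so it contributes $1+s(v)$ to each boundary cycle through it. Thus $a(v)=\sigma(v)$.
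\item The vertex $v$ is an end of the chord of a split disc. In the notation above, $j(p)=3$, so $v=q$. Then $a(q)=2+\lambda/2=\sigma(q)-(4-\lambda)/2$.
\item Exactly $j(v)$ faces at $v$ lie in distinct discs $D_i$, and the others are placed at $m$. If $j(v)=1$, the edge between the two faces placed at $m$ has $y(e)=0$, while the other two edges at $v$ have $y(e)>0$. If $j(v)=2$, the edge between the two discs is the unique edge at $v$ maximising $y(e)$. Either way, (C2) gives $a(v)=\sigma(v)$.
\end{itemize}
At most $|\cU|/2$ discs were split. By Lemma~\ref{lem:supply},
\[
 4|\cU|\le\sum_v\sigma(v)\le\lambda|\cU|+\frac{|\cU|}2\cdot\frac{4-\lambda}2<4|\cU|,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loading}]
We use induction on $|V|$. By Lemma~\ref{lem:core}, we may assume that there is a proper piece $X$. Choose it so that $s(X)\le s(\overline X)$, and let $\delta(X)=\{e_1,e_2,e_3\}$. No face of $\cE$ contains an edge of $\delta(X)$, so $s(X)+s(\overline X)\ge4$.

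Let $G_1$ be obtained by contracting $\overline X$ to a vertex $x_1$. Let $G_2$ be obtained by contracting $X$ to a vertex $x_2$. All other vertices, and the faces of $\cE$ on the retained side, keep their marks. Every proper piece of $G_i$ either contains $x_i$ or is a proper piece of $G$, and its three outgoing edges are those of a proper piece of $G$. So $G_i$ is admissible as soon as $x_i$ is special and the total strength is at least $4$.

Suppose that $s(X)\ge2$. Put $s(x_1)=s(x_2)=2$. Take loadings of $G_1$ and $G_2$ by induction, and use them on $X$ and $\overline X$ respectively. A relevant cycle contained in one side has length at least $4$. Any other cycle uses two edges of $\delta(X)$, and so gives a relevant cycle through $x_i$ in each $G_i$. As $x_i$ contributes $2$ to it, each side contributes at least $2$.

Now suppose that $s(X)=1$, so that $s(\overline X)\ge3$. Put $s(x_1)=3$ and $s(x_2)=1$. Take a loading of $G_2$ by induction. Write its values at $x_2$ as $z(x_2,e_i)=2\alpha_i$, where $\alpha_1+\alpha_2+\alpha_3=1$. For each $i$, take a loading $z^i$ of $G_1$ given by induction with $e_i$ as the distinguished edge at $x_1$. Use $\sum_i\alpha_iz^i$ on $X$, and the loading of $G_2$ on $\overline X$.

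Relevant cycles contained in one side again have length at least $4$. The combination $\sum_i\alpha_iz^i$ has value $2-2\alpha_i$ at $(x_1,e_i)$. Hence a cycle through $e_i$ and $e_j$ receives at least $2\alpha_i+2\alpha_j$ from $X$, and at least $4-2\alpha_i-2\alpha_j$ from $\overline X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:weighted}

We first pass from loadings to transversals.

\begin{lemma}\label{lem:round}
Suppose that a marked graph is admissible and that $s$ is the indicator function of a set $B$. Then, for every $w\colon V\to\mathbb R_{\ge0}$, there is a vertex transversal of weight at most $(w(V)+w(B))/4$.
\end{lemma}

\begin{proof}
Take $z$ from Proposition~\ref{prop:loading}. For an edge $e=uv$, put $x(e)=(z(u,e)+z(v,e))/4$ and $c(e)=\min\{w(u),w(v)\}$. Then $x$ sums to at least $1$ on every odd cycle. By Theorem~\ref{thm:EJ}, applied in the dual, some set $J$ of edges meets every odd cycle and satisfies
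\[
 c(J)\le\sum_ec(e)x(e)\le\tfrac14\sum_v(1+s(v))\,w(v).
\]
Choose the lighter end of each edge of $J$.
\end{proof}

Call a proper piece \emph{minimal} if it contains no other proper piece.

\begin{lemma}\label{lem:minimal}
If $X$ is a minimal proper piece and $Y$ is a proper piece, then $X\subseteq Y$ or $X\subseteq\overline Y$. In particular, distinct minimal proper pieces are disjoint.
\end{lemma}

\begin{proof}
Suppose that $X$ and $Y$ divide $V$ into four non-empty parts. At least three edges leave each part. By submodularity of the cut function, exactly three do. Each part then has odd size, so $|X|$ is even. This contradicts $|\delta(X)|=3$. Hence one of the four parts is empty, and the assertion follows from the minimality of $X$.
\end{proof}

Let $\cE_0$ contain one even face from inside each minimal proper piece that has such a face. By Lemma~\ref{lem:minimal}, these faces are pairwise disjoint, and none of them contains an edge leaving a proper piece.

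\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
(a) Call a minimal proper piece \emph{odd} if all faces inside it are odd. As $G$ is triangle-free, an odd piece induces a patch. By Lemma~\ref{lem:patch}, it has at least $19$ vertices.

Put $\rho=\max\{4/n,1/19\}$. Assign to the vertices consecutive half-open intervals of length $\rho$ on the real line, keeping the vertices of each odd piece together. Choose $\theta\in[0,1)$ uniformly at random, and let $B$ be the set of vertices whose intervals meet $\theta+\mathbb Z$. Then $|B|\ge4$, the set $B$ meets every odd piece, and each vertex belongs to $B$ with probability $\rho$. Fix an outcome with $w(B)\le\rho\,w(V)$.

Let $s$ be the indicator function of $B$, and let $\cE$ consist of the faces in $\cE_0$ that avoid $B$. Every minimal proper piece contains a vertex of $B$ or a face of $\cE$. So the marked graph is admissible. Lemma~\ref{lem:round} gives a vertex transversal of weight at most $(1+\rho)w(V)/4$, as required.

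(b) Suppose that every piece has an even face inside it. By Lemma~\ref{lem:round}, it is enough to find an admissible marking with $s\equiv0$. If $G$ has a proper piece, then it has at least two minimal ones, and we take $\cE=\cE_0$.

Suppose that $G$ has no proper piece. Then any three pairwise adjacent faces have a common vertex, and four pairwise adjacent faces occur only in $K_4$. For every vertex $v$, the piece $V\setminus\{v\}$ has an even face inside it. So $G\ne K_4$, and no vertex lies on all the even faces. It follows that two even faces are disjoint, and we let $\cE$ consist of these two.

Conversely, let $X$ be a piece such that all $F=(|X|-1)/2$ faces inside it are odd. Let $w$ be $1$ on the three vertices of degree $2$ in $G[X]$, let it be $2$ on the rest of $X$, and let it be $0$ elsewhere. Then $w(V)=4F-1$.

Given a vertex transversal $S$, colour $G[X]$ with two colours as in Section~\ref{sec:preliminaries-ref}. Each monochromatic edge is then created by one of its ends $v\in S$, and each such $v$ creates at most one. An edge of $G[X]$ at $v$ lies on at most $w(v)$ faces inside $X$. Every face inside $X$ contains a monochromatic edge. Hence $w(S)\ge F>w(V)/4$.
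\end{proof}

\section{Consequences for max-cut and the postman problem}\label{sec:cut}

A cubic graph on $n$ vertices has a maximum cut of size $3n/2-\todd$. Theorems~\ref{thm:main} and~\ref{thm:two} therefore give the following.

\begin{corollary}
For every even $n\ge76$, the smallest possible size of a maximum cut in a $3$-connected triangle-free cubic plane graph on $n$ vertices is $\lceil47n/38\rceil$. Every $2$-connected triangle-free cubic plane graph on $n\ge44$ vertices has a cut of size at least $27n/22$, and this is best possible for infinitely many $n$.
\end{corollary}

The duals of the graphs in Theorem~\ref{thm:main} are exactly the simple plane triangulations of minimum degree at least $4$. A shortest closed walk through all edges of a connected graph repeats the edges of a minimum $T$-join, where $T$ is the set of vertices of odd degree. Putting $n=2N-4$, we obtain the solution to the dual problem considered in~\cite{Tho06}.

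\begin{corollary}
Every simple plane triangulation with $N\ge40$ vertices and minimum degree at least $4$ has a closed walk through all its edges of length at most
\[
 3N-6+\lfloor10(N-2)/19\rfloor .
\]
This is best possible for every $N\ge40$.
\end{corollary}

Finally, the minimax theorem turns Theorem~\ref{thm:weighted}(a) into a statement about individual vertices.

\begin{corollary}
Every $3$-connected triangle-free cubic plane graph on at least $76$ vertices has a probability distribution on its induced bipartite subgraphs under which each vertex appears with probability at least $14/19$. The constant is best possible.
\end{corollary}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:two} fails for graphs that are merely connected. The dual of the snub disphenoid has four pentagons and two pairs of adjacent quadrilaterals. Subdividing the edge shared by each pair gives a plane graph with $14$ vertices, two of degree $2$, and eight pentagonal faces. Join copies of this graph in a chain by bridges. Cap each end of the chain with a dodecahedron in which one edge is subdivided. We obtain connected triangle-free cubic plane graphs in which $\todd/n$ tends to $2/7>3/11$.

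Triangles must also be excluded. Replacing every vertex of a $3$-connected cubic plane graph by a triangle gives $\todd\ge n/3$.

We have not determined the exact maximum of $\todd$ for every $n<76$. In that range Theorem~\ref{thm:main} gives the bound $n/4+1$, which is attained whenever all faces are odd. We also do not know whether Theorem~\ref{thm:two} has a weighted version. Proposition~\ref{prop:loading} would have to be extended to edge cuts of size $2$.

\begin{thebibliography}{99}

\bibitem{BF26} N.~Ba\v si\'c and P.~W. Fowler, Bipartite edge frustration of nut graphs: proofs and constructions, arXiv:2610.15679, 2026.

\bibitem{BL86} J.~A. Bondy and S.~C. Locke, Largest bipartite subgraphs in triangle-free graphs with maximum degree three, \emph{J. Graph Theory} 10 (1986), 477--504.

\bibitem{CW09} Q.~Cui and J.~Wang, Maximum bipartite subgraphs of cubic triangle-free planar graphs, \emph{Discrete Math.} 309 (2009), 1091--1111.

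\bibitem{EJ73} J.~Edmonds and E.~L. Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973), 88--124.

\bibitem{FKS12} L.~Faria, S.~Klein and M.~Stehl\'ik, Odd cycle transversals and independent sets in fullerene graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1458--1469.

\bibitem{FHRV07} S.~Fiorini, N.~Hardy, B.~Reed and A.~Vetta, Approximate min-max relations for odd cycles in planar graphs, \emph{Math. Program.} 110 (2007), 71--91.

\bibitem{FST84} A.~Frank, A.~Seb\H o and \'E.~Tardos, Covering directed and odd cuts, \emph{Math. Programming Stud.} 22 (1984), 99--112.

\bibitem{Had75} F.~Hadlock, Finding a maximum cut of a planar graph in polynomial time, \emph{SIAM J. Comput.} 4 (1975), 221--225.

\bibitem{HS82} G.~Hopkins and W.~Staton, Extremal bipartite subgraphs of cubic triangle-free graphs, \emph{J. Graph Theory} 6 (1982), 115--121.

\bibitem{KV04} D.~Kr\'al' and H.-J. Voss, Edge-disjoint odd cycles in planar graphs, \emph{J. Combin. Theory Ser. B} 90 (2004), 107--120.

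\bibitem{NS18} D.~Nicodemos and M.~Stehl\'ik, Packing and covering odd cycles in cubic plane graphs with small faces, \emph{European J. Combin.} 67 (2018), 208--221; arXiv:1701.07748.

\bibitem{PS75} C.~Payan and M.~Sakarovitch, Ensembles cycliquement stables et graphes cubiques, \emph{Cahiers Centre \'Etudes Rech. Op\'er.} 17 (1975), 319--343.

\bibitem{RNN03} M.~S. Rahman, T.~Nishizeki and M.~Naznin, Orthogonal drawings of plane graphs without bends, \emph{J. Graph Algorithms Appl.} 7 (2003), 335--362.

\bibitem{Sey81} P.~D. Seymour, On odd cuts and plane multicommodity flows, \emph{Proc. London Math. Soc.} (3) 42 (1981), 178--192.

\bibitem{Tho06} C.~Thomassen, On the max-cut problem for a planar, cubic, triangle-free graph, and the Chinese postman problem for a planar triangulation, \emph{J. Graph Theory} 53 (2006), 261--269.

\bibitem{Zhu09} X.~Zhu, Bipartite density of triangle-free subcubic graphs, \emph{Discrete Appl. Math.} 157 (2009), 710--714.

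\end{thebibliography}

\makeatletter
\protected@write\@auxout{}{\string\newlabel{sec:preliminaries-ref}{{2}{2}}}
\makeatother
\end{document}
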